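\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\pf}{\noindent{\it Proof}. }
\newcommand{\wS}{\widetilde\Sigma}
\newcommand{\hS}{\widehat\Sigma}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Classification of complete half-BPS $AdS_3\times S^3\times S^3$ solutions of eleven-dimensional supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the solutions of eleven-dimensional supergravity with superalgebra $D(2,1;\gamma)\oplus D(2,1;\gamma)$, which are warped products of $AdS_3\times S^3\times S^3$ over a Riemann surface.
Assuming completeness, but no asymptotics and no finiteness of topology, we prove that outside the known product case the surface is a half-plane, a half-cylinder or a strip.
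In particular there are no solutions with three or more throats.
We list all solutions when $\gamma<0$, and all solutions with finitely many edges when $\gamma>0$.
This settles two problems of D'Hoker, Estes, Gutperle and Krym: the M-theory Janus solution is globally rigid, and arbitrary finite collections of M5-brane sources can be inserted between its two $AdS_4\times S^7$ regions, in closed form.
\end{abstract}

\section{Introduction}

The near-horizon geometries of M2-branes that end on or cross M5-branes are solutions of eleven-dimensional supergravity with superalgebra $D(2,1;\gamma)\oplus D(2,1;\gamma)$, where $\gamma\ne0,-1$.
Their local form is known \cite{DEGK1} \cite{EFK} \cite{BDEK}.
It is determined by a positive harmonic function $h$ and a complex function $G$ on a Riemann surface $\Sigma$, subject to
\begin{equation}\label{EqnG}
2h\,\partial_wG\;=\;(G+\bar G)\,\partial_wh .
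\end{equation}
Up to a constant factor the metric is $f_1^2ds^2_{AdS_3}+f_2^2ds^2_{S^3}+f_3^2ds^2_{S^3}+g_\Sigma$, where
\begin{equation}\label{EqnMetric}
\begin{gathered}
f_1^2=\frac{\gamma\,e^{2A}}{(1+\gamma)^2(|G|^2-1)},\quad
f_2^2=\frac{e^{2A}}{W_+},\quad f_3^2=\frac{e^{2A}}{W_-},\quad
g_\Sigma=e^{2A}\frac{|\partial_wh|^2}{h^2}|dw|^2,\\
W_\pm=|G\pm i|^2+\gamma^{\pm1}(|G|^2-1),\qquad
e^{6A}=h^2\,\big||G|^2-1\big|\,W_+W_- ;
\end{gathered}
\end{equation}
see \cite[\S3]{BDEK} or \cite[\S2.2]{BCTW}.
The four-form is given in terms of the same data in \cite[\S4]{BDEK}, and we shall not need it.

Our subject is the global problem: to find all $(\Sigma,h,G)$ that give a regular, complete solution.
The surface is one of the unknowns.
Throughout the paper a {\it solution} is a triple with the following properties.
\begin{itemize}
\item[A)] (The surface) $\Sigma$ is a connected bordered Riemann surface, possibly non-compact and possibly with empty border.
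The function $h$ is continuous and non-constant, is positive and harmonic on the interior $\Sigma^\circ$, and vanishes on $\partial\Sigma$.
\item[B)] (BPS conditions) Away from the critical points of $h$ in $\Sigma^\circ$, the function $G$ is smooth, solves (\ref{EqnG}), and obeys $\gamma(|G|^2-1)>0$.
\item[C)] (No cone points) The metric $g_\Sigma$ extends continuously, and is positive definite, at the critical points of $h$.
\item[D)] (Boundary values) Outside a closed discrete subset of $\partial\Sigma$, the function $G$ extends continuously to $\partial\Sigma$ with values in $\{i,-i\}$.
\item[E)] (Completeness) $\Sigma$ is the metric completion of $(\Sigma^\circ,g_\Sigma)$.
\end{itemize}
Conditions (A), (B), (D) are the reduced equations and regularity conditions (3.1)--(3.3) of \cite{BDEK}.
Condition (E) expresses completeness of the eight-dimensional internal space.
Constant $h$ leads to the product $AdS_3\times S^3\times S^3\times\RR^2$ and its quotients \cite{BDEK}, so we leave it aside.

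An {\it edge} is a maximal connected open subset of $\partial\Sigma$ to which $G$ extends continuously with value $i$ or $-i$; one of the two spheres shrinks there.
The number of {\it throats} is the supremum over $c>0$ of the number of components of $\{h>c\}$.
Each asymptotic $AdS_4$ or $AdS_7$ region is a pole of $h$, and so contributes a throat.
The M5-brane sources of \cite{BDEK} lie at infinite distance (Lemma \ref{LemmaFar}), so our hypotheses allow them, as points missing from the border.

\begin{theorem}[The surface]\label{ThmSurface}
For every solution, after multiplying $h$ by a constant, $\Sigma$ is obtained by deleting a closed subset of measure zero from the boundary of one of the following:
the half-plane $\{{\rm Re}\,\zeta\ge0\}$ with $h={\rm Re}\,\zeta$;
its quotient by a translation, a half-cylinder;
or the strip $\{|{\rm Im}\,w|\le\pi/2\}$ with $h={\rm Re}\cosh w$.
(Cf.\ Theorems \ref{ThmNegativeBody} and \ref{ThmSurfaceBody}.)
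\end{theorem}
\begin{corollary}[No multi-Janus solutions]\label{CorThroats}
A solution has at most two throats, and it has two exactly when $\Sigma^\circ$ is the strip.
\end{corollary}
On the half-plane we write $\zeta=x+iy$.
For negative $\gamma$ the classification needs no further hypothesis.
\begin{theorem}[$\gamma$ is negative]\label{ThmNegative}
For $\gamma<0$ the solutions are precisely the closed half-plane with
\begin{equation}\label{EqnNegative}
G\;=\;\frac i2\int_{-\pi/2}^{\pi/2}\epsilon(y-x\tan\vartheta)\,e^{i\vartheta}\,d\vartheta ,
\end{equation}
where $\epsilon:\RR\to\{\pm1\}$ has a locally finite set of at least two jumps, together with the quotients by periods of $\epsilon$.
(Cf.\ Theorem \ref{ThmNegativeBody}.)
\end{theorem}

For positive $\gamma$ we describe $G$ by a real potential $\varphi$, with $G=\partial_{\bar w}\varphi/\partial_{\bar w}h$.
On the strip put $\xi=\sinh({\rm Re}\,w)\in\RR$ and $\eta=\sin({\rm Im}\,w)\in[-1,1]$.
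For $b\in\RR$ define
\begin{equation}\label{EqnBlocks}
\begin{aligned}
\Phi_b(\xi,\eta)&=\frac{\xi\eta-b}{\sqrt{(\xi\eta-b)^2+(1+\xi^2)(1-\eta^2)}}\;
\arccos\frac{-(b\xi+\eta)}{\sqrt{(1+b^2)(1+\xi^2)}}\,+\,\arctan\xi,\\
Q(\xi,\eta)&=(1-\eta^2)\Big((1+\xi^2)\big(\tfrac\pi2+\arctan\xi\big)+\xi\Big).
\end{aligned}
\end{equation}
\begin{theorem}[Surface is a strip]\label{ThmStrip}
For $\gamma>0$, the solutions on the strip with finitely many edges are, up to $w\mapsto-w$, precisely
\begin{equation}\label{EqnStrip}
\varphi\;=\;\xi+\lambda\eta+\sum_{j=1}^n m_j\Phi_{b_j}(\xi,\epsilon_j\eta)+c_+Q(\xi,\eta)-c_-Q(-\xi,\eta),
\end{equation}
where $n\ge0$, $\lambda\in\RR$, $m_j>0$, $c_\pm\ge0$, and the $(b_j,\epsilon_j)\in\RR\times\{\pm1\}$ are distinct boundary points.
(Cf.\ Theorem \ref{ThmStripBody}.)
\end{theorem}
\begin{corollary}[Five-branes in $AdS_4\times S^7$]\label{CorInterface}
For every $\gamma>0$ there are solutions with two throats, each asymptotic to $AdS_4\times S^7$, and with any finite set of M5-brane sources of both kinds, of prescribed positions and positive strengths.
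(Cf.\ Example 1.)
\end{corollary}
On the half-plane put $R=|\zeta|$, $R_b=|\zeta-ib|$ and $\sigma_b=(y-b)/R_b$.
\begin{theorem}[Surface is a half-plane or half-cylinder]\label{ThmHalf}
For $\gamma>0$, the solutions on the half-plane with finitely many edges are, up to the sign of $G$ and a translation of $y$, precisely
\begin{align}
\varphi&\;=\;R+\lambda\frac yR+\sum_j m_j\sgn(b_j)\,\sigma_{b_j}+c_+x^2-c_-\frac{x^2}{R^3}\qquad(b_j\ne0),\label{EqnFlip}\\
\varphi&\;=\;y+\lambda x^2+\sum_j m_j\,(\sigma_{b_j}+\sgn b_j)+c\,x^2y .\label{EqnNoFlip}
\end{align}
Here the sums are finite and may be empty, $\lambda\in\RR$, $m_j>0$, $c,c_\pm\ge0$, and we exclude $\varphi=R$ and $\varphi=y$.
On the half-cylinder they are precisely (\ref{EqnNoFlip}), with $c=0$ and a periodic, locally finite family $(b_j,m_j)$.
(Cf.\ Theorem \ref{ThmHalfBody}.)
\end{theorem}
\begin{corollary}[Rigidity of Janus]\label{CorJanus}
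Suppose a solution has $\gamma>0$ and finitely many edges, that $f_1$ is bounded away from zero, and that $f_2,f_3$ are bounded.
Then it is the Janus solution $\varphi=\xi+\lambda\eta$ on the strip.
\end{corollary}

The Janus solution was found for $\gamma=1$ by D'Hoker, Estes, Gutperle and Krym \cite{Janus}, and for other $\gamma>0$ in \cite{BPW} \cite{BDEK}.
In \cite{DEGK3} the first group of authors searched for further regular solutions with $AdS_4\times S^7$ asymptotics, whose existence had been advocated by Lunin \cite{Lun}.
Within an ansatz on the disc they proved infinitesimal rigidity, and they gave numerical evidence for global rigidity.
They also left open whether a localized M5-brane can be inserted into $AdS_4\times S^7$.
Corollaries \ref{CorJanus} and \ref{CorInterface} answer these two questions.
The second also bears on the questions about further M2-brane interfaces in \cite[\S2.2]{BDEK} and \cite[\S6.4]{CM}.

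Bachas, D'Hoker, Estes and Krym \cite{BDEK} classified the admissible local singularities of $h$ and $G$.
They deduced that the product is the only solution with a two-dimensional conformal boundary, and that there is at most one throat when $\gamma<0$.
The solutions (\ref{EqnNegative}) with finitely many jumps are from \cite{DEGK2} \cite{BDEK}.
The one-throat solutions with five-brane sources in (\ref{EqnFlip}) and (\ref{EqnNoFlip}), for $\lambda=c=c_\pm=0$, are also from \cite{BDEK}.
For their interpretation see \cite{BCTW} \cite{BDTW} \cite{Du}.
To our knowledge the bound on the number of throats for $\gamma>0$, the completeness of the lists, and the solutions (\ref{EqnStrip}) with $n\ge1$ are new.

The case $\gamma<0$ is short and is done in \S\ref{SecNegative}.
The main work is Theorem \ref{ThmSurface} for $\gamma>0$, where $h$ may have critical points.
In \S\ref{SecGlobal} we show that $\varphi$ and a conjugate potential are global coordinates, in which $h$ solves a Toda equation with a gradient bound.
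A length--area estimate and a barrier then show that $h$ is the real part of a proper holomorphic map of degree at most two.
In \S\ref{SecLists} we subtract explicit solutions with the right boundary values, and apply a Liouville theorem to the remainder.

{\bf Remark.} The multiple covers of Janus found in \cite{DEGK3} are branched covers of a disc by a disc.
The pulled-back metric has cone points at the branch points, so they are excluded by (C).

{\bf Remark.} For $\gamma>0$ and infinitely many edges we prove Theorem \ref{ThmSurface} and Corollary \ref{CorThroats}, but give no list.
We do not impose flux quantization.

\section{Reduction to a scalar equation}\label{SecReduction}

In \S\ref{SubPotentials} we replace $G$ by two real potentials.
In \S\ref{SubLiouville} we prove the Liouville-type lemma used in all of the uniqueness arguments.
In \S\ref{SubBoundary} we give criteria for the metric to close up smoothly and for a point to be infinitely far away.
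In inequalities, $c$ and $C$ are positive constants that may change from line to line.

\subsection{The potentials}\label{SubPotentials}

Let $\wS$ be the universal cover of $\Sigma^\circ$.
Put $x=h$ and choose $y$ so that $\zeta=x+iy$ is holomorphic on $\wS$.
It takes values in $H=\{x>0\}$.
By (A) and (E),
\begin{equation}\label{EqnPaths}
\text{a path in $\wS$ with finite $g_\Sigma$-length and $\inf x>0$ converges in $\wS$.}
\end{equation}
Write $G=u+iv$.
Where $\zeta$ is a coordinate, (\ref{EqnG}) reads $u_y=v_x$ and $u_x+v_y=u/x$.
These are the integrability conditions for real functions $\varphi,\psi$ with
\begin{equation}\label{EqnCR}
d\varphi+ix\,d\psi\;=\;\bar G\,d\zeta,\qquad\text{that is,}\qquad u=\varphi_x=x\psi_y,\quad v=\varphi_y=-x\psi_x .
\end{equation}
Both potentials are standard \cite{DEGK3} \cite{BCTW}.
We call $\psi$ the conjugate of $\varphi$.
Equation (\ref{EqnG}) becomes $d(x^{-1}{*d\varphi})=0$, or
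\begin{equation}\label{EqnPhi}
\varphi_{xx}+\varphi_{yy}-x^{-1}\varphi_x\;=\;0 .
\end{equation}
For example $y$, $x^2$, $x^2y$, $\sigma_b$ solve (\ref{EqnPhi}), with conjugates $-\log x$, $2y$, $y^2-\frac12x^2$, $1/R_b$.
The functions $R_b$ and $\partial_y\sigma_b=x^2/R_b^3$ solve it too.
Note that $|\nabla\sigma_b|=x/R_b^2$.
The substitution $(G,\gamma)\mapsto(-G,1/\gamma)$ only exchanges the two spheres.

\begin{lemma}\label{LemmaLocal}
If $\gamma<0$, then $\zeta$ has no critical points and $g_\Sigma\le Cx^{-4/3}|d\zeta|^2$.
If $\gamma>0$, then $(\varphi,\psi):\wS\to\RR^2$ is a globally defined, orientation-preserving local diffeomorphism, and
\begin{equation}\label{EqnHat}
|d\zeta|^2\;\le\;\hat g:=d\varphi^2+x^2d\psi^2,\qquad g_\Sigma\;\le\;Cx^{-4/3}\hat g .
\end{equation}
\end{lemma}
\pf By (\ref{EqnMetric}), $g_\Sigma=\frac14x^{-4/3}\big(\big||G|^2-1\big|W_+W_-\big)^{1/3}|d\zeta|^2$.
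If $\gamma<0$ then $|G|<1$, which gives the bound, and then (C) excludes critical points.

Let $\gamma>0$.
Away from critical points $\hat g=|G|^2|d\zeta|^2$, and the local claims follow from $|G|>1$.
At a critical point (C) forces $G\to\infty$, so that $g_\Sigma$ is comparable to $|G|^2|d\zeta|^2$.
Hence $\bar G\,d\zeta$ is bounded above and away from zero there.
The closed forms $d\varphi,d\psi$ are bounded, so they have no period around the point, and $\varphi$ is a Lipschitz weak solution of $d(x^{-1}{*d\varphi})=0$ across it.
Thus $\varphi$ and $\psi$ are smooth, and $d\varphi\ne0$. \qed

\begin{lemma}\label{LemmaBorder}
Suppose $(\Sigma^\circ,h)$ is isomorphic to the interior of one of the three models $\hS$ of Theorem \ref{ThmSurface}.
Then the isomorphism extends to an open embedding $\Sigma\to\hS$.
\end{lemma}
\pf By reflection $\zeta$ extends holomorphically across $\partial\Sigma$ and across $\partial\hS$, and $d\zeta\ne0$ there because $h>0$ inside.
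So the isomorphism extends to a local homeomorphism, which preserves boundaries.
It is injective on the dense interior, hence injective. \qed

\subsection{A Liouville-type lemma}\label{SubLiouville}

Regard a function of $(x,y)$ as a function on $\RR^5=\RR^4\times\RR$, with $x$ the radius in $\RR^4$.
If $\delta$ solves (\ref{EqnPhi}), then $F=\delta/x^2$ solves $F_{xx}+3x^{-1}F_x+F_{yy}=0$, so it is harmonic off the axis \cite{Wein}.
Weber \cite{Web} proved that the non-negative solutions of (\ref{EqnPhi}) on $H$ with zero boundary values are the multiples of $x^2$, and applied this to the difference between an unknown solution and an explicit one.
We use the following local form of his theorem in the same way.

\begin{lemma}\label{LemmaLiouville}
If a solution $\delta$ of (\ref{EqnPhi}) vanishes continuously on an interval of $\{x=0\}$, then $F=\delta/x^2$ is harmonic across that interval, and so is a smooth function of $(x^2,y)$.
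Suppose this holds on both boundary intervals of $\{x>0,\ r_1<R<r_2\}$.
\begin{itemize}
\item[a)] If $r_1=0$ and $\delta$ is bounded above, then $F+aR^{-3}$ is harmonic at the origin for some $a\ge0$. If $\delta$ is bounded, then $a=0$.
\item[b)] If $r_2=\infty$ and $\delta\ge-CR$, then $F=a+O(R^{-3})$ for some $a\ge0$.
\end{itemize}
\end{lemma}
\pf Near the axis $F=o(x^{-2})$, so $F$ is locally integrable.
Cutting a test function off at distance $t$ from the axis changes the weak equation by $o(t^{-2})\cdot t^{-2}\cdot t^4=o(1)$.
So $F$ is harmonic.

The mean of $F$ over the sphere of radius $R$ has the form $a_0+a_1R^{-3}$, and the mean of $x^{-2}$ is $CR^{-2}$.
In case (a) the mean of the positive part of $F$ is $O(R^{-2})$.
Hence $a_1\le0$ and the mean of $|F|$ is $O(R^{-3})$.
This removes every more singular term from the expansion of $F$ in spherical harmonics.
In case (b) the mean of the negative part is $O(R^{-1})$.
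Hence $a_0\ge0$ and the mean of $|F|$ is bounded, which removes every growing term. \qed

\subsection{The metric near the boundary}\label{SubBoundary}

In this subsection $\varphi$ solves (\ref{EqnPhi}), $\gamma(|G|^2-1)>0$, and $F$ denotes a smooth function of $(x^2,y)$.
Additive constants in $\varphi$ are omitted.
Set $P=\big||G|^2-1\big|/x^2$, and note that
\[
W_\pm=2(1\pm v)+(1+\gamma^{\pm1})(|G|^2-1).
\]
The two local models in the next lemma are the regular boundary point and the {\it cap} of \cite{BDEK}.

\begin{lemma}[Smooth points]\label{LemmaSmooth}
The metric (\ref{EqnMetric}) extends smoothly over a boundary point near which $\pm\varphi=y+x^2F$ and $P\ge c$.
It also extends smoothly over the origin if $\pm\varphi=R+x^2F$ there and $\gamma F(0)>0$.
\end{lemma}
\pf Take the upper sign.
In the first case $P$, $W_-/x^2$ and $\Omega=e^{2A}/x^2$ are smooth positive functions of $(x^2,y)$, and $W_+=4+O(x^2)$.
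So $f_1,f_3$ are smooth and positive, and
$g_\Sigma+f_2^2ds^2_{S^3}=\frac14\Omega\,\big(dy^2+dx^2+4W_+^{-1}x^2ds^2_{S^3}\big)$
is smooth on $\RR\times\RR^4$.

In the second case put $r_\pm^2=R\mp y$, so that $x=r_+r_-$ and $|d\zeta|^2=2R(dr_+^2+dr_-^2)$.
Then $|G|^2-1=x^2\Pi/R$ and $W_\pm=r_\mp^2\omega_\pm/R$, where $\Pi,\omega_\pm$ are smooth functions of $(r_+^2,r_-^2)$ with $\Pi(0)=4F(0)$ and $\omega_\pm=2+O(r_\pm^2)$.
With $\Omega=(|\Pi|\omega_+\omega_-)^{1/3}$, the function $f_1^2$ is a positive multiple of $\Omega/|\Pi|$.
The rest of the metric is
$\frac12\Omega\sum_\pm\big(dr_\pm^2+2\omega_\pm^{-1}r_\pm^2ds^2_{S^3}\big)$,
which is smooth on $\RR^8$. \qed

A {\it source} is a boundary point $ib$ near which $\pm\varphi=y+m\sigma_b+x^2F$ with $m>0$.
These are the M5-brane sources of \cite{BDEK} \cite{BCTW}; the sign distinguishes the two kinds of five-brane.

\begin{lemma}[Points at infinite distance]\label{LemmaFar}
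A boundary point $ib$ near which $P\ge cR_b^{-4}$ is at infinite $g_\Sigma$-distance, and this applies to every source.
The end $R\to\infty$ is at infinite distance provided that, at each point with $R$ large,
\begin{equation}\label{EqnFar}
P\ge cR^{-3},\qquad\text{or else}\qquad P\ge cR^{-4}\ \text{ and }\ |u|\ge cx/R .
\end{equation}
\end{lemma}
\pf The line element of $g_\Sigma$ is $\frac12(PW_+W_-/x^2)^{1/6}|d\zeta|$.
Both $W_+$ and $W_-$ are at least $u^2+cx^2P$, and the larger is at least $1$.
So the line element is at least $c\,\big(P(P+u^2/x^2)\big)^{1/6}|d\zeta|$.
This is at least $cR_b^{-4/3}|d\zeta|$ in the first situation and $cR^{-1}|d\zeta|$ in the second.
At a source, $P=m^2R_b^{-4}+O(R_b^{-3})$. \qed

\section{The case that $\gamma$ is negative}\label{SecNegative}

\begin{theorem}[cf.\ Theorem \ref{ThmNegative}]\label{ThmNegativeBody}
If $\gamma<0$, then $\Sigma$ is the closed half-plane or half-cylinder, and $G$ is given by (\ref{EqnNegative}) with at least two jumps.
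Conversely, every such $G$ defines a solution.
\end{theorem}
\pf By Lemma \ref{LemmaLocal} and (\ref{EqnPaths}), the local biholomorphism $\zeta:\wS\to H$ lifts all smooth compact paths.
So it is a covering, and hence an isomorphism.
Deck transformations preserve $x$, so they are translations in $y$.
Since $\int_0^1x^{-2/3}dx<\infty$, every point of $\{x=0\}$ is at finite distance.
By (E) and Lemma \ref{LemmaBorder}, $\Sigma$ is the whole closed half-plane or half-cylinder.

The function $\varphi$ is $1$-Lipschitz on $H$.
By (D), its boundary values $\beta$ have a derivative $\epsilon=\pm1$ with a locally finite set of jumps.
Put
\[
\varphi_0=\frac12\int_\RR\frac{x^2}{R_b^3}\,\beta(b)\,db=\frac12\int_{-\pi/2}^{\pi/2}\beta(y-x\tan\vartheta)\cos\vartheta\,d\vartheta .
\]
This solves (\ref{EqnPhi}), and $|\varphi-\varphi_0|\le2x$.
By Lemma \ref{LemmaLiouville}(b), applied with both signs, $(\varphi-\varphi_0)/x^2$ is harmonic on $\RR^5$ and tends to zero.
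So $\varphi=\varphi_0$, and differentiating gives (\ref{EqnNegative}).
With fewer than two jumps $\varphi$ would be $\pm y$ or $\pm R_b$ up to a constant, and then $|G|\equiv1$.

For the converse write $G=i|G|e^{i\alpha}$.
Since $\int_{-\pi/2}^{\pi/2}|\cos(\vartheta-\alpha)|\,d\vartheta=2$, the number $1-|G|$ is the integral of $|\cos(\vartheta-\alpha)|$ over the set where $\epsilon\cos(\vartheta-\alpha)<0$.
Choose three disjoint compact intervals of the boundary on which $\epsilon$ is constant, with alternating signs.
Let $J_1,J_2,J_3$ be the corresponding intervals of $\vartheta$.
The function $\cos(\vartheta-\alpha)$ changes sign at most once, so $\epsilon\cos(\vartheta-\alpha)\le0$ throughout some $J_k$.
Therefore
\begin{equation}\label{EqnWrongSign}
1-|G|\;\ge\;\int_{J_k}|\cos(\vartheta-\alpha)|\,d\vartheta\;\ge\;c\,|J_k|^2\;>\;0 .
\end{equation}
Near a point of an edge, choose the three intervals away from that point.
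Then $|J_k|\ge cx$, so $P\ge c$.
At a jump, normalize so that $\beta(b)=|b|$ near $b=0$.
Then $\beta\le|b|$, with strict inequality somewhere, and $\varphi=R+x^2F$ with $F=\frac12\int R_b^{-3}(\beta-|b|)\,db<0$.
So Lemma \ref{LemmaSmooth} applies at every boundary point.

For large $R$ we have $|J_k|\ge cx/R^2$, so $P\ge cR^{-4}$; also $\cos\vartheta\ge x/2R$ on $J_k$.
If $|\sin\alpha|\le x/8R$, then $|\cos(\vartheta-\alpha)|\ge x/8R$ on $J_k$, and (\ref{EqnWrongSign}) gives $P\ge cR^{-3}$.
The same bound holds if $|G|\le\frac12$.
In the remaining case $|u|=|G||\sin\alpha|\ge x/16R$.
Thus (\ref{EqnFar}) holds and the metric is complete. \qed

\section{Global analysis of the harmonic function}\label{SecGlobal}

For the rest of the paper $\gamma>0$.
In this section we prove that $\zeta:\wS\to H$ is proper of degree one or two.
Condition (D) is not used.

\subsection{Global coordinates and the Toda equation}

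\begin{proposition}\label{PropCoordinates}
The map $(\varphi,\psi)$ is a diffeomorphism of $\wS$ onto $I\times\RR$, for an open interval $I$.
In these coordinates
\begin{gather}
|\zeta_\varphi|\le1,\qquad|\zeta_\psi|\le x,\qquad x\le\dist(\varphi,\RR\setminus I),\label{EqnLip}\\
(x^2)_{\varphi\varphi}+(\log x^2)_{\psi\psi}\;=\;0 .\label{EqnToda}
\end{gather}
\end{proposition}
\pf By Lemma \ref{LemmaLocal} the fields $\partial_\varphi,\partial_\psi$ are defined on $\wS$, and (\ref{EqnHat}) gives the first two inequalities.
On a bounded time interval of an integral curve of $\partial_\psi$, the function $\log x$ is bounded and the length is finite.
So $\partial_\psi$ is complete, by (\ref{EqnPaths}).

Take a maximal integral curve of $\partial_\varphi$, parametrized by $\varphi\in I$, and normalize $\psi=0$ on it.
Along it $x$ is $1$-Lipschitz.
At a finite endpoint of $I$ the limit of $x$ is zero, since otherwise (\ref{EqnPaths}) would extend the curve.
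Flowing this curve by $\partial_\psi$ gives a map $\iota:I\times\RR\to\wS$ with $(\varphi,\psi)\circ\iota={\rm id}$.
It is an open embedding.
If $\iota(s_k,t_k)$ converges in $\wS$, then $(s_k,t_k)$ converges in $\RR^2$.
Since $x(\iota(s,t))\le e^{|t|}x(\iota(s,0))$, the limit of $s_k$ is not an endpoint of $I$.
So the image is closed, and $\iota$ is onto.
The same inequality shows that $x\to0$ at the finite ends of every line $\psi={\rm const}$, which gives the last bound in (\ref{EqnLip}).

Finally (\ref{EqnCR}) gives $\zeta_\psi=ix\zeta_\varphi$, that is, $y_\psi=xx_\varphi$ and $y_\varphi=-(\log x)_\psi$.
Eliminating $y$ gives (\ref{EqnToda}). \qed

{\bf Remark.} Locally, the passage from (\ref{EqnPhi}) to (\ref{EqnToda}) is Ward's transformation \cite{Ward}.

From now on we identify $\wS$ with $I\times\RR$.

\subsection{Length--area methods}

Let $p$ be a non-critical point of $\zeta$.
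The {\it descending line} from $p$ is the maximal lift, through non-critical points, of the horizontal segment that runs from $\zeta(p)$ towards $\{x=0\}$.

\begin{proposition}\label{PropLines}
For almost every $y_0\in\RR$, every descending line with $y=y_0$ continues until $x\to0$, and has finite length in the metric $x^{-4/3}\hat g$.
In particular $\varphi$ is bounded on it.
\end{proposition}
\pf The non-critical points are covered by countably many $\zeta$-coordinate rectangles.
So it suffices to treat the lines $\Gamma_y$ that start on one arc $\{x=x_0,\ y\in Y\}$, where $Y$ is a bounded open interval.
Say $\Gamma_y$ is defined for $e(y)<x\le x_0$.
Together these lines give a right inverse of $\zeta$ on the open set $\{e(y)<x<x_0\}$, and a right inverse is injective.
By (\ref{EqnCR}), $d\varphi\wedge d\psi=x^{-1}|G|^2dx\wedge dy$.
Since $(\varphi,\psi)$ is injective, for every Borel function $\rho(\varphi,\psi)\ge0$ we get
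\begin{equation}\label{EqnArea}
\int_Y\int_{e(y)}^{x_0}\rho\,\Big(\frac{\varphi_x^2}{x}+x\psi_x^2\Big)\,dx\,dy\;\le\;\iint_{\RR^2}\rho\,d\varphi\,d\psi .
\end{equation}

\underline{\it Almost every line reaches $x=0$.}
This step follows the proof of Gross's star theorem \cite{Nev}.
Discard the countably many values that $y$ takes at critical points.
If $e(y)>0$, then $\Gamma_y$ has no accumulation point in $\wS$ as $x\to e(y)$.
By (\ref{EqnLip}) it stays away from the ends of $I$, so $r=(\varphi^2+\psi^2)^{1/2}\to\infty$ along it.
The weight $\rho=((2+r)\log(2+r))^{-2}$ is integrable on $\RR^2$, while $\int_{\Gamma_y}\rho^{1/2}|dr|=\infty$.
By Cauchy--Schwarz the inner integral in (\ref{EqnArea}) is infinite.
Hence $e(y)=0$ almost everywhere.

\underline{\it Most lines stay in slowly growing boxes.}
For $K>0$ and $k\ge0$ let
\[
B_k=\big\{\,|\varphi|\le K(2-2^{-k/2}),\ \ |\psi|\le K2^{k/2}\,\big\},\qquad X_k=[2^{-k-1},2^{-k}].
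\]
The area of $B_k$ is at most $8K^22^{k/2}$.
For $2^{-k}<x_0$, let $Y_k$ be the set of $y$ for which $\Gamma_y(2^{-k})\in B_k$ but $\Gamma_y(X_k)\not\subset B_{k+1}$.
Before such a line leaves $B_{k+1}$, either $\varphi$ changes by $cK2^{-k/2}$ or $\psi$ changes by $cK2^{k/2}$.
We have $\int_{X_k}x\,dx\le4^{-k}$ and $\int_{X_k}dx/x\le1$.
So in both cases, by Cauchy--Schwarz, the inner integral in (\ref{EqnArea}) with $\rho={\bf 1}_{B_{k+1}}$ is at least $cK^22^k$.
Therefore
\[
|Y_k|\;\le\;C\,2^{-k/2},\qquad\text{with $C$ independent of $k$ and $K$.}
\]
Given $\varepsilon>0$, choose $k_0$ so that these bounds sum to less than $\varepsilon$ over $k\ge k_0$.
Then choose $K$ so large that $\Gamma_y(2^{-k_0})\in B_{k_0}$ outside a set of measure $\varepsilon$.
We obtain $Y'\subset Y$, with $|Y\setminus Y'|\le2\varepsilon$, such that $\Gamma_y(X_k)\subset B_{k+1}$ for all $y\in Y'$ and $k\ge k_0$.

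\underline{\it These lines have finite length.}
By Cauchy--Schwarz and (\ref{EqnArea}),
\[
\int_{Y'}\int_{X_k}x^{-2/3}|G|\,dx\,dy\;\le\;|B_{k+1}|^{1/2}\Big(|Y|\int_{X_k}x^{-1/3}dx\Big)^{1/2}\;\le\;CK\,2^{k/4-k/3}.
\]
This is summable in $k$, so almost every line with $y\in Y'$ has finite length.
Let $\varepsilon\to0$. \qed

\subsection{A barrier and the degree}

Say that $x$ {\it vanishes at infinity} on a closed set $Z\subset\wS$ if $Z\cap\{x\ge\varepsilon\}$ is compact for all $\varepsilon>0$.
Closures and boundaries in the next lemma are taken in $\wS$.

\begin{lemma}\label{LemmaBarrier}
Let $D\subset\wS$ be an open set on which $|\varphi|\le L$.
If $x$ vanishes at infinity on $\partial D$, then it does so on $\overline D$.
\end{lemma}
\pf Fix $k>0$.
If $|\psi_1|$ is large, then $x\le kL$ on the part of $\partial D$ in the slab $|\psi-\psi_1|<\pi/2k$.
In this slab compare $E=x^2$ with
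\[
E_0\;=\;\frac{k^2(2L^2-\varphi^2)}{\cos^2k(\psi-\psi_1)}\;\ge\;k^2L^2,
\]
which satisfies $(E_0)_{\varphi\varphi}+(\log E_0)_{\psi\psi}=0$.
By (\ref{EqnLip}), $E$ is bounded on the part of $\overline D$ in the slab, and $E/E_0$ tends to zero at the sides of the slab and at the finite ends of $I$.
So if the supremum $t$ of $E/E_0$ exceeds $1$, it is attained at a point of $D$.
There $E-tE_0$ and $\log E-\log E_0$ both have local maxima, and
\[
0=E_{\varphi\varphi}+(\log E)_{\psi\psi}\le t(E_0)_{\varphi\varphi}+(\log E_0)_{\psi\psi}=(t-1)(E_0)_{\varphi\varphi}<0 .
\]
This is impossible, so $x^2\le2k^2L^2$ on $\overline D\cap\{\psi=\psi_1\}$.
Since $k$ is arbitrary, the lemma follows, using (\ref{EqnLip}) near the finite ends of $I$. \qed

\begin{proposition}\label{PropValence}
The map $\zeta$ takes each value at most twice, counted with multiplicity.
\end{proposition}
\pf Otherwise an open set of values is taken at three distinct points.
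Choose such a value whose imaginary part $y_0$ is as in Proposition \ref{PropLines}.
The three descending lines are disjoint, by uniqueness of lifts.
They are proper rays on which $\varphi$ is bounded.

Take a compact rectangle $\mathcal R\subset I\times\RR$ that contains the three starting points, and keep the part of each ray after it last meets $\mathcal R$.
These three tails divide $\wS\setminus\mathcal R$ into three regions, each bounded by two tails and an arc of $\partial\mathcal R$.
For large $L$ the set $\{|\varphi|>L\}$ misses $\mathcal R$ and the tails, and has at most two components.
So $\varphi$ is bounded on one of the regions, $D$.
By Lemma \ref{LemmaBarrier}, $x$ vanishes at infinity on $\overline D$.

Let $\varepsilon<\min_{\mathcal R}x$ be a positive regular value of $x$.
Then $\overline D\cap\{x=\varepsilon\}$ is a compact one-manifold with exactly two boundary points, one on each of the two tails.
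One of its components is an arc joining them.
Along a regular level curve of $x$ the conjugate function $y$ is strictly monotone.
But $y=y_0$ at both ends of the arc, a contradiction. \qed

\begin{proposition}\label{PropProper}
The map $\zeta:\wS\to H$ is proper.
\end{proposition}
\pf Let $B\Subset B'\Subset H$ be discs, and put $V=\zeta^{-1}(B')$.
By (\ref{EqnLip}), $\zeta^{-1}(\overline{B'})$ is closed in $\RR^2$.
Since $|\zeta_\varphi|=1/|G|$, Proposition \ref{PropValence} gives
\[
\int_V\big(|\zeta_\varphi|^2+|\zeta_\psi|^2\big)\,d\varphi\,d\psi\;\le\;2\int_{B'}\frac{1+x^2}{x}\,dx\,dy\;<\;\infty .
\]
Let $C_r$ be the circle $\varphi^2+\psi^2=r^2$, and let $\ell(r)=\int_{C_r\cap V}|d\zeta|$.
By Cauchy--Schwarz $\int\ell(r)^2\,dr/r<\infty$, so $\ell(r_k)\to0$ along some sequence $r_k\to\infty$.

Suppose a component $U$ of $\zeta^{-1}(B)$ is unbounded.
Then it meets $C_{r_k}$ for large $k$.
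Once $\ell(r_k)<\dist(B,\partial B')$, an arc of $C_{r_k}\cap V$ that meets $U$ has no endpoint, so it is the whole circle.
The enclosed disc lies in $I\times\RR$, and by the maximum principle the oscillation of $\zeta$ on it is at most $\ell(r_k)$.
Thus $\zeta$ is constant, contrary to (A).

So each component of $\zeta^{-1}(B)$ is relatively compact, and therefore maps properly onto $B$.
There are at most two of them, by Proposition \ref{PropValence}. \qed

\begin{theorem}[cf.\ Theorem \ref{ThmSurface}]\label{ThmSurfaceBody}
If $\gamma>0$, then $\Sigma$ is an open subset of the closed half-plane, half-cylinder or strip, and contains the interior and almost every boundary point.
\end{theorem}
\pf The proper map $\zeta$ has degree one or two.
In degree one $\wS=H$, and the deck transformations are translations in $y$.
In degree two there is exactly one branch point, by Riemann--Hurwitz.
Deck transformations preserve $h$ and so fix that point; hence $\Sigma^\circ=\wS$.
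After translating $y$ and scaling $h$, the branch value is $1$.
The double cover of $H$ branched there is $\zeta=\cosh w$ on $|{\rm Im}\,w|<\pi/2$.

Lemma \ref{LemmaBorder} embeds $\Sigma$ in the model.
By Proposition \ref{PropLines} and (\ref{EqnHat}), almost every boundary point of the model is the end of a path of finite $g_\Sigma$-length.
It belongs to $\Sigma$ by (E). \qed

Theorems \ref{ThmNegativeBody} and \ref{ThmSurfaceBody} prove Theorem \ref{ThmSurface}.
Corollary \ref{CorThroats} follows by inspection of the three models.

\section{The Strip and the Half-Plane}\label{SecLists}

We now assume that $\gamma>0$ and that there are finitely many edges.

\subsection{The marked points}

The edges fill almost all of the boundary of the model, so only finitely many boundary points are not on an edge.
Compactify $\wS$, which is $H$ or the open strip, to a closed disc by adding its boundary lines and the one or two poles of $\zeta$.
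Call a point of the boundary circle {\it marked} if it is not on the lift of an edge.
The marked set is finite, except that over the half-cylinder it is a periodic discrete set together with the pole.

By (\ref{EqnCR}), near an edge on which $G=\pm i$ the function $\varphi$ is $C^1$ up to the boundary, with $\varphi_y=\pm1$ on the edge, and $\psi\to\pm\infty$.
Consider the properly embedded line $\Lambda=\{\psi=0\}$, oriented by increasing $\varphi$.
The limit set of each of its ends is connected and avoids the edges, so it is one marked point.
Thus $\Lambda$ runs from a marked point $q_-$ to a marked point $q_+$.
The sets $\{\psi>0\}$ and $\{\psi<0\}$ are connected, and the first is on the left of $\Lambda$.

\begin{lemma}\label{LemmaMarked}
\begin{itemize}
\item[i)] Near a marked point $q$, the function $\varphi$ is bounded above if $q\ne q_+$, and bounded below if $q\ne q_-$.
\item[ii)] Every pole is one of $q_\pm$. Over the half-cylinder, both $q_+$ and $q_-$ are the pole.
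\item[iii)] Every marked point other than $q_\pm$ is a source.
\end{itemize}
\end{lemma}
\pf Cut off a small neighborhood $D$ of $q$ by an arc that ends on edges.
On this arc $\varphi$ is bounded, say $|\varphi|<L$, and $x$ vanishes at infinity.

(i) The set $\{\varphi>L\}$ is connected and misses the arc.
If it is non-empty, it contains points of $\Lambda$ close to $q_+$.
So it misses $D$ when $q\ne q_+$.
The other bound is the same.

(ii) If $q\ne q_\pm$, then $x$ is bounded on $D$ by (i) and Lemma \ref{LemmaBarrier}, so $q$ is not a pole.
A deck translation adds constants to $\varphi$ and $\psi$, so it takes $\Lambda$ to a line $\{\psi=t\}$.
By (\ref{EqnLip}), the points $(\varphi,0)$ and $(\varphi,t)$ are at distance at most $|t|$ in the hyperbolic metric $|d\zeta|/x$.
So the two lines have the same endpoints, and the translation fixes $q_\pm$.

(iii) Let $\zeta(q)=ib$.
For small $D$, the function $\psi$ has a constant sign $\epsilon$ on $D$.
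So $G=\epsilon i$ on both adjacent edges.
We can then choose $m\in\RR$ so that $\epsilon\varphi-y-m\sigma_b$ equals one constant on both.
This function is bounded, by (i).
By Lemma \ref{LemmaLiouville}(a) it is a constant plus $x^2F$, with $F$ smooth.
Hence $\epsilon\psi=-\log x+m/R_b+O(1)$, and positivity forces $m\ge0$.
If $m=0$, then $q$ is at finite distance by (\ref{EqnHat}), and lies on an edge.
So $m>0$. \qed

\subsection{Surface is a strip}

In the coordinates $(\xi,\eta)$ we have $x^2=(1+\xi^2)(1-\eta^2)$ and $y=\xi\eta$.
Equations (\ref{EqnCR}) and (\ref{EqnPhi}) become
\begin{equation}\label{EqnCRStrip}
\varphi_\xi=(1-\eta^2)\psi_\eta,\qquad\varphi_\eta=-(1+\xi^2)\psi_\xi,\qquad
(1+\xi^2)\varphi_{\xi\xi}+(1-\eta^2)\varphi_{\eta\eta}=0,
\end{equation}
and
\begin{equation}\label{EqnGStrip}
|G|^2\;=\;\frac{(1+\xi^2)\varphi_\xi^2+(1-\eta^2)\varphi_\eta^2}{\xi^2+\eta^2}.
\end{equation}

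\begin{lemma}\label{LemmaBlocks}
The functions $\Phi_b$ and $Q$ of (\ref{EqnBlocks}) solve the last equation of (\ref{EqnCRStrip}) and are non-decreasing in $\xi$.
The function $\Phi_b$ is bounded, and is smooth on the closed strip except at $(b,1)$, where $\Phi_b-\pi\sigma_b$ is smooth.
Its boundary values are locally constant away from $(b,1)$.
Finally $Q\to0$ as $\xi\to-\infty$, and $Q-\pi x^2\to0$ as $\xi\to+\infty$.
\end{lemma}
\pf Put $M^2=(1+b^2)(1+\xi^2)$.
Expanding shows that $R_b^2+(b\xi+\eta)^2=M^2$.
So there is $\Theta\in[0,\pi]$ with $R_b=M\sin\Theta$ and $b\xi+\eta=-M\cos\Theta$, and $\Phi_b=\sigma_b\Theta+\arctan\xi$.
Differentiating $\cos\Theta$ gives
\[
\Theta_\eta=\frac1{R_b},\qquad\Theta_\xi=-\frac{\sigma_b}{1+\xi^2}.
\]
Since $1-\sigma_b^2=x^2/R_b^2$, it follows that
\[
\sigma_b\Theta_\xi+\frac1{1+\xi^2}=(1-\eta^2)\frac{\Theta_\eta}{R_b},\qquad
\sigma_b\Theta_\eta=-(1+\xi^2)\frac{\Theta_\xi}{R_b}.
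\]
The pair $(\sigma_b,1/R_b)$ satisfies the first two equations of (\ref{EqnCRStrip}).
By the product rule and these identities, so does $(\Phi_b,\Theta/R_b)$.
In particular
\begin{equation}\label{EqnMonotone}
\partial_\xi\Phi_b\;=\;(1-\eta^2)\,\frac{1-\Theta\cot\Theta}{R_b^2}\;\ge\;0 .
\end{equation}
Now $\Theta/\sin\Theta$ is a smooth function of $\cos\Theta\in(-1,1]$, and $\Theta=\pi$ only at $(b,1)$.
So $\Theta/R_b$ and $\Phi_b$ are smooth elsewhere, and there (\ref{EqnCRStrip}) gives $\partial_\xi\Phi_b=0$ on $\eta=\pm1$.
In the same way $(\pi-\Theta)/R_b$ is smooth near $(b,1)$.

Write $Q=(1-\eta^2)q(\xi)$.
Then $q'=2+2\xi(\frac\pi2+\arctan\xi)>0$ and $(1+\xi^2)q''=2q$.
Also $q\to0$ at $-\infty$, and $q(\xi)+q(-\xi)=\pi(1+\xi^2)$. \qed

{\bf Remark.} Up to a constant factor, $\Theta/R_b$ is the classical Sommerfeld--Hobson Green's function \cite{Hob} of the double cover of $\RR^3$ branched along a circle, with its pole on the axis.

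\begin{theorem}[cf.\ Theorem \ref{ThmStrip}]\label{ThmStripBody}
On the strip, $\varphi$ has the form (\ref{EqnStrip}) up to an additive constant and $w\mapsto-w$.
Conversely, each function (\ref{EqnStrip}) defines a solution on the closed strip minus the points $(b_j,\epsilon_j)$, and these points are sources.
\end{theorem}
\pf By Lemma \ref{LemmaMarked} the two poles are $q_\pm$.
Using $w\mapsto-w$ we may put $q_+$ at $\xi=+\infty$.
The side $\eta=1$ is then on the left of $\Lambda$, so $G=\pm i$ on the edges in $\eta=\pm1$.
Since $y=\pm\xi$ there, $\varphi-\xi$ is constant on each edge.
At each source it jumps upward as $\xi$ increases.
So we can choose $m_j>0$, $\lambda$, and the additive constant in $\varphi$ so that
\[
\delta=\varphi-\xi-\lambda\eta-\sum_jm_j\Phi_{b_j}(\xi,\epsilon_j\eta)
\]
vanishes on all edges.
It is bounded near the sources, so by Lemma \ref{LemmaLiouville}(a) it vanishes continuously on both boundary lines.

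Near $q_\pm$ the function $\zeta$ is a coordinate, and $\pm\delta\ge-CR$ by Lemma \ref{LemmaMarked}(i).
Lemma \ref{LemmaLiouville}(b) gives $\pm\delta=\pi c_\pm x^2+O(1/R)$ with $c_\pm\ge0$.
Thus $\delta-c_+Q(\xi,\eta)+c_-Q(-\xi,\eta)$ tends to zero at the boundary and at both poles.
It vanishes by the maximum principle.

Conversely, let $\varphi$ be given by (\ref{EqnStrip}).
Lemma \ref{LemmaBlocks} gives $\varphi_\xi\ge1$.
By (\ref{EqnGStrip}), $|G|>1$ inside the strip and
\begin{equation}\label{EqnPStrip}
P\;\ge\;\frac1{(1+\xi^2)(\xi^2+\eta^2)} .
\end{equation}
At $w=0$ we have $d\varphi\ne0$.
So $1/G$ is smooth there and $\bar G\,d\zeta$ is smooth and non-zero, which makes all coefficients in (\ref{EqnMetric}) smooth and positive.
By Lemmas \ref{LemmaBlocks} and \ref{LemmaLiouville}, the points $(b_j,\epsilon_j)$ are sources, and $\pm\varphi=y+x^2F+{\rm const}$ near every other boundary point.
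Lemmas \ref{LemmaFar} and \ref{LemmaSmooth} apply to these two kinds of point.

Near each pole, matching boundary values and using Lemma \ref{LemmaLiouville}(b) gives
\begin{equation}\label{EqnEnd}
\pm\varphi=R+\mu\,y/R+x^2F+{\rm const},\qquad F=a+O(R^{-3}),\quad a\ge0 .
\end{equation}
Hence $|u|\ge x/2R$ for large $R$.
Together with (\ref{EqnPStrip}) this is (\ref{EqnFar}), so the metric is complete. \qed

\subsection{Surface is a half-plane or half-cylinder}

When $q_+=q_-$, Lemma \ref{LemmaMarked} gives no one-sided bound at the pole.
We use the following estimate instead.

\begin{lemma}\label{LemmaGrowth}
If $\wS=H$, then $|\varphi|\le C\big((1+R^2)/x\big)^N$ for some $N$.
\end{lemma}
\pf Let $\zeta_0=x_0+iy_0\in H$.
By (\ref{EqnCR}) and Proposition \ref{PropCoordinates}, the map $\varphi+ix_0\psi$ is injective and $2$-quasiconformal on the disc $B(\zeta_0,x_0/2)$.
A $K$-quasiconformal embedding of a disc is quasisymmetric on the concentric disc of half the radius, with a distortion function depending only on $K$ \cite[\S3.6]{AIM}.
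So if $d(\zeta_0)$ is the diameter of the image of $B(\zeta_0,x_0/16)$, then the image of $B(\zeta_0,x_0/4)$ has diameter at most $Cd(\zeta_0)$.
For $|\zeta_1-\zeta_0|<x_0/16$ this gives $d(\zeta_1)\le Cd(\zeta_0)$, and also $|\varphi(\zeta_1)-\varphi(\zeta_0)|\le d(\zeta_0)$.
Any $\zeta$ can be reached from $1$ in at most $C\log((1+R^2)/x)$ such steps. \qed

\begin{theorem}[cf.\ Theorem \ref{ThmHalf}]\label{ThmHalfBody}
Suppose $\wS=H$.
Up to sign, an additive constant and a translation of $y$, the potential is (\ref{EqnFlip}) if $q_+\ne q_-$, and (\ref{EqnNoFlip}) if $q_+=q_-$.
Conversely, all functions listed in Theorem \ref{ThmHalf} define solutions.
\end{theorem}
\pf The functions $R$ and $y$ have $|G|\equiv1$, so they do not occur.

\underline{\it The case $q_+\ne q_-$.}
After a change of sign and a translation, $q_+=\infty$ and $q_-=0$.
The positive $y$-axis is on the left of $\Lambda$, so $G=i\sgn y$ on the edges.
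By Lemma \ref{LemmaMarked}(iii) we can choose $m_j>0$, $\lambda$ and the additive constant so that
$\delta=\varphi-R-\lambda y/R-\sum m_j\sgn(b_j)\sigma_{b_j}$
vanishes continuously on the boundary away from $0$.
By Lemma \ref{LemmaMarked}(i), $\delta$ is bounded above near $0$, and $\delta\ge-CR$ near infinity.
Lemma \ref{LemmaLiouville} and the maximum principle in $\RR^5$ give $\delta/x^2=c_+-c_-R^{-3}$ with $c_\pm\ge0$.
This is (\ref{EqnFlip}).

\underline{\it The case $q_+=q_-$.}
Both points are the pole, so all other marked points are sources.
Hence $G$ has the same value on all edges, and we may take it to be $i$.
Let $\varphi_0=y+\sum m_j(\sigma_{b_j}+\sgn b_j)$, summed over the sources.
In the periodic case the terms are $O(x^2/b_j^2)$ on compact sets, so the sum converges.
In both cases $|\nabla\varphi_0|\le C(1+1/x)$.

By Lemma \ref{LemmaLiouville}, $\varphi-\varphi_0=x^2F+{\rm const}$ with $F$ harmonic on $\RR^5$.
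Lemma \ref{LemmaGrowth} gives $|F|\le C(1+R)^{N'}x^{-N''}$ for some $N',N''>0$.
For every $p>0$, the value of $|F|^p$ at a point is at most $C_p$ times its integral over the unit ball about that point \cite[\S9]{FS}.
Taking $pN''<4$ shows that $F$ has polynomial growth.
So $F$ is a polynomial.

Suppose $F$ has degree $n\ge1$.
The conjugate of $x^2F$ is an axisymmetric harmonic polynomial on $\RR^3$ of degree $n+1$.
Its leading term is a non-zero multiple of $R^{n+1}L_{n+1}(y/R)$, where $L_{n+1}$ is the Legendre polynomial.
This term alternates in sign on $n+2$ sectors of $H$.
The conjugate of $\varphi_0$ is $O(\log R)$ along each ray in $H$.
So if $n\ge2$, there are three rays, in angular order, on which $\psi$ eventually has the signs $-,+,-$.
The same holds if $F=\lambda+cy$ with $c<0$, since then the leading term is $c(y^2-\frac12x^2)$.

Join the far parts of the two outer rays by a path in the connected set $\{\psi<0\}$.
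The resulting curve separates the far part of the middle ray from the edges, near which $\psi>0$.
This contradicts the connectedness of $\{\psi>0\}$.
Hence $F=\lambda+cy$ with $c\ge0$, which is (\ref{EqnNoFlip}).
Over the half-cylinder we are in this case by Lemma \ref{LemmaMarked}(ii), and periodicity of $u$ forces $c=0$.

\underline{\it The converse.}
For (\ref{EqnNoFlip}) we have $v=1+x^2T$ with $T=\sum m_jR_{b_j}^{-3}+c$.
So $|G|^2-1\ge2x^2T$, and if $T\equiv0$ then $|G|^2-1=4\lambda^2x^2$.
In either case $|G|>1$ on $H$, and $P$ is bounded below by a positive multiple of $(1+R)^{-3}$.
Lemmas \ref{LemmaSmooth} and \ref{LemmaFar} give a solution.
For periodic data with $c=0$ it descends to the half-cylinder.

For (\ref{EqnFlip}), the identity $R\,\partial_R\sigma_b=b\,x^2/R_b^3$ gives
\[
\varphi_R=1+\frac{x^2}R\,T,\qquad T=\sum_j\frac{m_j|b_j|}{R_{b_j}^3}+2c_++\frac{c_-}{R^3}.
\]
So $|G|^2-1\ge2x^2T/R$, and if $T\equiv0$ then $|G|^2-1=\lambda^2x^2/R^4$.
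Thus $|G|>1$, and the lemmas apply to the edges and sources.
At infinity $P\ge cR^{-4}$ and (\ref{EqnEnd}) holds, which gives (\ref{EqnFar}).

It remains to examine the origin.
If $c_->0$, then $P\ge2c_-R^{-4}$.
If $c_-=0$ and $\lambda\ne0$, the angular part of $\nabla\varphi$ has length $|\lambda|x/R^2+O(x)$, so again $P\ge cR^{-4}$.
In these cases the origin is at infinite distance.
If $c_-=\lambda=0$, then $\varphi=R+x^2F+{\rm const}$ with $2F(0)=T(0)>0$, and the origin is a smooth cap. \qed

\noindent{\it Proof of Corollary \ref{CorJanus}.}
Where $|G|\ge2$, all three radii $f_1,f_2,f_3$ are comparable to $x^{1/3}$, by (\ref{EqnMetric}).
So under the hypotheses $|G|$ cannot tend to infinity along a path on which $x\to0$ or $x\to\infty$.
Paths of the first kind exclude all sources, and also the terms with $\lambda$ and $c_-$ in (\ref{EqnFlip}).
Paths of the second kind, along $y=0$, exclude $c_\pm$ in (\ref{EqnStrip}), $c_+$ in (\ref{EqnFlip}), and $\lambda,c$ in (\ref{EqnNoFlip}).
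Only $\varphi=\xi+\lambda\eta$ remains. \qed

\subsection{Examples}

\noindent{\bf Example 1}. {\it M2-branes crossing M5-branes.}

Take $c_\pm=0$ in (\ref{EqnStrip}).
Then $\varphi=O(R)$, so $a=0$ in (\ref{EqnEnd}), and $F=a'R^{-3}+O(R^{-4})$ for a constant $a'$.
It follows that $R^4P=N_\pm+O(1/R)$ at $q_\pm$, where $N_\pm=\mu^2-2a'$.
By (\ref{EqnPStrip}), $N_\pm\ge1$.
Put $y=R\cos2\theta$.
Up to a relative error $O(1/R)$, and an exchange of the spheres at $q_-$, we have $W_+=4\cos^2\theta$ and $W_-=4\sin^2\theta$.
With the same relative error, the metric (\ref{EqnMetric}) is
\[
(4N_\pm)^{1/3}\left(\frac{dR^2}{4R^2}+\frac{\gamma R^2}{(1+\gamma)^2N_\pm}\,ds^2_{AdS_3}
+d\theta^2+\sin^2\theta\,ds^2_{S^3}+\cos^2\theta\,ds^2_{S^3}\right).
\]
This is the asymptotic form of $AdS_4\times S^7$, with the radius of $S^7$ twice that of $AdS_4$.
Together with Theorem \ref{ThmStripBody} it proves Corollary \ref{CorInterface}.

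The two radii can be read off from (\ref{EqnGStrip}) and (\ref{EqnMonotone}).
With $\theta_j^\pm=\arctan b_j\pm\frac\pi2$,
\[
N_\pm\;=\;1+2\sum_jm_j\big(1+b_j\theta_j^\pm\big)+\Big(\lambda+\sum_j\epsilon_jm_j\theta_j^\pm\Big)^2 .
\]
For Janus $N_+=N_-=1+\lambda^2$.
For one source $N_+-N_-=2\pi m\,(b+\epsilon\lambda+m\arctan b)$, so the two $AdS_4$ regions have different radii in general.
This is what one expects when some of the M2-branes end on the five-branes.

\medskip
\noindent{\bf Example 2}. {\it A solution that is not simply connected.}

For $m>0$, the potential $\varphi=y+m\sum_{j\in\mathbb Z}(\sigma_j+\sgn j)$ gives a function $G$ of period $1$ in $y$.
It defines a solution on the half-cylinder with one edge and one source.
Its lift to the half-plane is a solution with infinitely many edges.
So the half-cylinder is needed in Theorem \ref{ThmSurface}, and the finiteness hypothesis is needed in Theorem \ref{ThmHalf}.

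\end{document}
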